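\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Sharp bounds for noncentral sections]{Sharp Gaussian lower bounds for sums of uniforms and noncentral sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melbourne, Tkocz and Wyczesany bounded from below, on the unit ball, the density of a normalised sum of independent random vectors uniform on Euclidean balls in $\R^d$. We find the optimal constant for $d=1$ and for all sufficiently large $d$, where it is given by the Gaussian limit, and we determine it up to a factor of $2$ in every dimension. This improves their bound exponentially in $d$. In particular, every hyperplane meeting the inscribed ball of a unit cube cuts out a section of volume greater than $\sqrt{6/\pi}\,e^{-3/2}$, which is best possible. We also obtain their R\'enyi entropy inequality with an asymptotically optimal constant.
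\end{abstract}

\maketitle

\section{Introduction}

Adding independent random vectors spreads out their distribution. A classical way to measure this effect is through the \emph{concentration function} of a random vector $X$ in $\R^d$,
\[
Q_X(\lambda) = \sup_{x \in \R^d} \p{|X-x| \leq \lambda}, \qquad \lambda \geq 0,
\]
with $|\cdot|$ the Euclidean norm. Continuing a line of work of L\'evy, Kolmogorov, Rogozin, Esseen and Kesten, Bobkov and Chistyakov proved in \cite{BCh} that a sum $S$ of independent real random variables $X_1,\dots,X_n$ satisfies
\begin{equation}\label{eq:BCh}
Q_S(\lambda) \leq C\lambda\Big(\sum_{j=1}^n \lambda_j^2Q_{X_j}(\lambda_j)^{-2}\Big)^{-1/2}, \qquad \lambda^2 \geq \sum_{j=1}^n \lambda_j^2,
\end{equation}
with a universal constant $C$. Melbourne, Tkocz and Wyczesany in \cite{MTW} carried this over to random vectors and to R\'enyi entropies. Both proofs rest on a pointwise lower bound for the density of a weighted sum of uniforms, and the quality of that bound governs all the constants. This note is concerned with its optimal form.

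\subsection{Noncentral sections}

Let $U_1, U_2, \dots$ be independent and uniform on the closed unit Euclidean ball $B_2^d$, whose volume we denote by $\omega_d$. For a unit vector $a$ in $\R^n$, let $f_a$ be the density of $\sum_{j=1}^n a_jU_j$ (it is continuous as soon as two of the $a_j$ are nonzero, and equals $\omega_d^{-1}\1_{B_2^d}$ otherwise). We study the constant
\[
\theta_d = \inf\big\{\omega_d f_a(x), \ \ n \geq 1, \ a \in \R^n, \ |a| = 1, \ x \in B_2^d\big\}.
\]
Bobkov and Chistyakov showed that $\theta_1>0$. K\"onig and Rudelson in \cite{KR} obtained $\theta_1 \geq \frac1{17}$ and $\theta_2 \geq \frac{1}{27}$. The first main theorem of \cite{MTW} gives
\begin{equation}\label{eq:MTW}
\theta_d \geq \frac{1}{100\cdot 2^d}, \qquad d \geq 1.
\end{equation}
The same paper gives $\theta_1 \geq \sqrt6e^{-\sqrt6} = 0.21..$, by means of an inequality which is sharp in the class of all symmetric isotropic convex bodies. Jakimiuk, Murawski and Nayar in \cite{JMN} have since extended that inequality to hyperplanes closer to the origin, which leaves the bound on $\theta_1$ unchanged.

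In the other direction, equal weights and the central limit theorem show that $\theta_d$ is at most
\[
\kappa_d = \omega_d\Big(\frac{d+2}{2\pi}\Big)^{d/2}e^{-(d+2)/2} = \frac{k^ke^{-k}}{\Gamma(k+1)}, \qquad k = \frac{d+2}{2}
\]
(for $d=1,2$, this example is in \cite{KR}). By Stirling's formula,
\begin{equation}\label{eq:Stirling}
\frac{1}{2\sqrt{d+2}} \leq \kappa_d \leq \frac{1}{\sqrt{\pi(d+2)}},
\end{equation}
and the upper bound is asymptotically exact. Our main result says that the Gaussian limit is the right benchmark.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item For every $d \geq 1$, we have $\frac12\kappa_d \leq \theta_d \leq \kappa_d$.
\item There is $d_0$ such that $\theta_d = \kappa_d$ for every $d \geq d_0$. More precisely, for such $d$, every $n \geq 1$ and every unit vector $a$ in $\R^n$, we have
\[
\inf_{x \in B_2^d}\omega_df_a(x) \geq \kappa_d\Big(1 + \frac{1}{10}\sum_{j=1}^n a_j^4\Big).
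\]
\item We have $\theta_1 = \kappa_1$, and the infimum defining $\theta_1$ is not attained.
\end{enumerate}
\end{theorem}

Thus $\theta_d$ is of order $d^{-1/2}$, in contrast to the exponential decay in \eqref{eq:MTW}. We have not computed $d_0$, and for $2 \leq d < d_0$ we do not determine $\theta_d$ exactly.

When $d=1$, the number $2f_a(2t)$ is the volume of the section of $[-\frac12,\frac12]^n$ by the hyperplane $ta + a^\perp$. Part (iii) therefore gives the best constant in K\"onig and Rudelson's theorem on hyperplane sections of the cube.

\begin{corollary}\label{cor:cube}
For every $n \geq 2$ and every hyperplane $H$ in $\R^n$ at distance at most $\frac12$ from the origin, we have
\[
\vol_{n-1}\left([-\tfrac12,\tfrac12]^n \cap H\right) > \sqrt{\frac{6}{\pi}}\,e^{-3/2} = 0.3083...
\]
No larger constant works in all dimensions.
\end{corollary}

\subsection{Subadditivity of R\'enyi entropy}

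Let $1 < p \leq \infty$ and let $p' = \frac{p}{p-1}$. The \emph{R\'enyi entropy power} of a random vector $X$ in $\R^d$ with density $f$ is $N_p(X) = \|f\|_p^{-2p'/d}$. Let $C_{p,d}$ be the smallest constant such that
\begin{equation}\label{eq:Renyi}
\sum_{j=1}^n N_p(X_j + \lambda_jU_j) \leq C_{p,d}\,N_p(X_1+\dots+X_n + U_0)
\end{equation}
whenever $X_1, \dots, X_n, U_0, \dots, U_n$ are independent random vectors in $\R^d$, the $U_j$ are uniform on $B_2^d$, and the $\lambda_j$ are positive with $\sum\lambda_j^2=1$. It is proved in \cite{MTW} that $C_{p,d} \leq e\cdot 4^{p'(1+7/d)}$. Theorem \ref{thm:main} lets us identify the limit of $C_{p,d}$ as $d \to \infty$.

\begin{theorem}\label{thm:Renyi}
Let $A_p = e\,p^{-1/(p-1)}$ for $1<p<\infty$, and $A_\infty = e$. For all $1 < p \leq \infty$ and $d \geq 1$, we have
\[
(d+2)^{-1/d}A_p \leq C_{p,d} \leq \big(16(d+2)\big)^{p'/d}A_p.
\]
\end{theorem}

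The case $p=\infty$ gives a multivariate form of \eqref{eq:BCh}.

\begin{corollary}\label{cor:conc}
Let $S$ be the sum of independent random vectors $X_1, \dots, X_n$ in $\R^d$. For positive $\lambda, \lambda_1, \dots, \lambda_n$ with $\lambda^2 \geq \sum\lambda_j^2$, we have
\[
Q_S(\lambda) \leq 4\sqrt{d+2}\;e^{d/2}\lambda^d\Big(\sum_{j=1}^n\lambda_j^2\,Q_{X_j}(\lambda_j)^{-2/d}\Big)^{-d/2}.
\]
\end{corollary}

In \cite{MTW}, the factor in place of $4\sqrt{d+2}$ lies between $128\cdot4^d$ and $128\cdot 6^d$, depending on $\lambda$.

Sections \ref{sec:all}, \ref{sec:high} and \ref{sec:cube} treat the three parts of Theorem \ref{thm:main} in turn. The entropic consequences are derived in Section \ref{sec:Renyi}.

\section{Sums of uniforms: Proof of Theorem \ref{thm:main} (i)}\label{sec:all}

If $a$ has a single nonzero coordinate, then $\omega_df_a = 1$ on $B_2^d$ and all the claimed lower bounds hold. From now until the end of Section \ref{sec:cube}, we thus assume that $n \geq 2$, $a_1 \geq \dots \geq a_n > 0$ and $\sum a_j^2=1$. We write
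\[
m = d+2, \qquad k = \frac m2, \qquad \delta = \sum_{j=1}^n a_j^4.
\]

\subsection{Spherical sums}

Let $\xi, \xi_1, \xi_2, \dots$ be uniform on the unit sphere of $\R^m$, let $B$ be uniform on $B_2^m$, and let $V$ have density proportional to $(1-|y|^2)_+$ on $\R^m$, all independent. We put
\[
W = \sum_{i=1}^n a_i\xi_i, \qquad W_j^* = a_jB + \sum_{i \neq j} a_i\xi_i, \qquad W_j = a_jV + \sum_{i \neq j} a_i\xi_i.
\]
The modified sums will be needed in Section \ref{sec:high}. We start from the same formula as the earlier works.

\begin{lemma}[\cite{KR} for $d=1,2$, \cite{MTW} in general]\label{lm:formula}
For every $x \in \R^d$, we have $\omega_df_a(x) = \E\big[|W|^{-d}\1_{\{|W|>|x|\}}\big]$.
\end{lemma}

The infimum of $\omega_df_a$ over $B_2^d$ is therefore
\[
P = \E\,\chi(|W|^2), \qquad \text{where} \quad \chi(u) = u^{1-k}\1_{\{u>1\}}.
\]
If $a_j = n^{-1/2}$ and $n \to \infty$, then $|W|^2$ converges in distribution to the law with density
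\[
\gamma(u) = \frac{k^k}{\Gamma(k)}u^{k-1}e^{-ku}, \qquad u > 0.
\]
Consequently, $P \to \int\chi\gamma = \kappa_d$, which shows that $\theta_d \leq \kappa_d$. Note also that $\gamma(1) = k\kappa_d$.

The vector $W$ need not be log-concave, but its length always is.

\begin{lemma}\label{lm:lc}
The random variables $|W|$ and $|W_j|$ have log-concave densities.
\end{lemma}
\begin{proof}
Fix $b>0$ and $x \in \R^m$ with $|x| = r>0$. Then $s = |x+b\xi|$ satisfies $s^2 = r^2+b^2+2brt$, where $t$ has density proportional to $(1-t^2)^{(m-3)/2}$ on $(-1,1)$. Let
\[
\alpha = (r+s)^2-b^2, \qquad \beta = b^2-(r-s)^2.
\]
We have $1-t^2 = \alpha\beta/(4b^2r^2)$ and $\alpha+\beta = 4rs$. Up to a factor depending only on $b$ and $m$, the density of $s$ is thus
\[
\Big(\frac sr\Big)^{\frac{m-1}{2}}L(r,s), \qquad L(r,s) = \Big(\frac1\alpha+\frac1\beta\Big)^{-\frac{m-3}{2}}\1_{\{|r-s|<b<r+s\}}.
\]
On the convex set $\{|r-s|<b<r+s\}$, both $\alpha$ and $\beta$ are products of two positive affine functions. Sums of log-convex functions are log-convex and $m \geq 3$, so $L$ is log-concave in $(r,s)$.

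Call a random vector in $\R^m$ \emph{admissible} if its length has a density of the form $r^{(m-1)/2}g(r)$ with $g$ log-concave on $(0,\infty)$. Adding an independent copy of $b\xi$ replaces $g$ with a multiple of $\int g(r)L(r,\cdot)\dd r$, so it preserves admissibility by Pr\'ekopa's theorem \cite{Pre}. The vector $a_1\xi_1+a_2\xi_2$ is admissible by the formula above, and $a_jV$ is admissible by inspection. Hence so are $W$ and $W_j$.
\end{proof}

\subsection{Probabilistic bounds}

The next lemma exploits the larger spectral gap on even functions, an idea going back to Lata\l a and Oleszkiewicz \cite{LO94}.

\begin{lemma}\label{lm:var}
The variances of $|W|$ and $|W_j|$ are at most $\frac{1}{2(m-1)}$. Moreover,
\[
\Var\big(|W|^2\big) = \frac{2(1-\delta)}{m}, \qquad \Var\big(|W_j|^2\big) \geq \frac{2(1-\delta)}{m+4}, \qquad \E|W_j|^2 = 1-\frac{4a_j^2}{m+4}.
\]
\end{lemma}
\begin{proof}
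The vector $V$ is distributed as the projection onto $\R^m$ of a vector uniform on the unit sphere of $\R^{m+4}$. Each of $|W|$, $|W_j|$ is thus a $1$-Lipschitz function on a product of unit spheres of spaces $\R^{m_i}$ with $m_i \geq m$. It is invariant under the simultaneous change of sign of all the variables, so its expansion into products of spherical harmonics only involves degrees $(l_i)$ with $\sum l_i$ even. For nonconstant terms, the eigenvalue $\sum l_i(l_i+m_i-2)$ of the Laplacian is then at least $2(m-1)$. This gives the first assertion. The others follow from $\E|V|^2 = \frac{m}{m+4}$ by expanding $|W|^2$ and $|W_j|^2$, whose distinct terms are uncorrelated.
\end{proof}

We recall standard facts due to Pr\'ekopa, Gr\"unbaum, Fradelizi and Borell (see \cite{Fra} for the density bounds and \cite{BGVV} for the rest).

\begin{proposition}\label{prop:lc}
Let $Z$ be a real random variable with log-concave density $\psi$, mean $\mu$ and variance $\sigma^2$. Then $r \mapsto \p{Z>r}$ is log-concave, and with a universal constant $C$,
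\[
\frac1e \leq \p{Z>\mu} \leq 1-\frac1e, \qquad \frac{1}{\sqrt{12}} \leq \sigma\psi(\mu) \leq \sigma\|\psi\|_\infty \leq 1, \qquad \E(Z-\mu)^4 \leq C\sigma^4.
\]
\end{proposition}

\begin{lemma}\label{lm:hazard}
Let $\mu$ and $\sigma^2$ be the mean and variance of $|W|$. Let $T(r) = \p{|W|>r}$ and $\lambda = -T'(1)/T(1)$. Then $\lambda \geq \frac{1}{\sqrt{12}\sigma}$ and
\begin{equation}\label{eq:small-lambda}
P \geq \frac{e^{-\lambda(1-\mu)}}{e+\sqrt{12}\,d\sigma}.
\end{equation}
If $\lambda \geq 2.3$, then also
\begin{equation}\label{eq:large-lambda}
P \geq 0.29\,\frac{\lambda}{\lambda+d}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ be the density of $|W|$. Since $\E|W|^2=1$, the point $1$ is interior to its support and $\mu<1$. The log-concavity of $T$ gives $\lambda \geq \psi(\mu)/T(\mu) \geq \frac{1}{\sqrt{12}\sigma}$, as well as
\begin{equation}\label{eq:tangent}
T(r) \leq T(1)e^{-\lambda(r-1)}, \qquad r \in \R.
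\end{equation}
Let $\mathcal E$ be a standard exponential random variable. By \eqref{eq:tangent}, conditionally on $|W|>1$, the variable $|W|-1$ is stochastically dominated by $\mathcal E/\lambda$. As $r^{-d} \geq e^{-d(r-1)}$, we get
\begin{equation}\label{eq:P-T}
P \geq T(1)\frac{\lambda}{\lambda+d}.
\end{equation}
By \eqref{eq:tangent} at $r=\mu$ and the bound $\lambda \geq \psi(\mu)/T(\mu)$, the right hand side is at least
\[
e^{-\lambda(1-\mu)}\Big(\frac{1}{T(\mu)}+\frac{d}{\psi(\mu)}\Big)^{-1},
\]
and Proposition \ref{prop:lc} yields \eqref{eq:small-lambda}.

Inequality \eqref{eq:tangent} also says that $|W|$ is stochastically dominated by the variable $1+(\mathcal E+\log T(1))/\lambda$, which is therefore nonnegative. Comparing second moments,
\[
1 \leq \Big(1+\frac{1+\log T(1)}{\lambda}\Big)^2+\frac{1}{\lambda^2}.
\]
For $\lambda \geq 1$, this means that $\log T(1) \geq -1-\lambda+\sqrt{\lambda^2-1}$. This bound increases with $\lambda$ and exceeds $\log 0.29$ at $\lambda = 2.3$, so \eqref{eq:large-lambda} follows from \eqref{eq:P-T}.
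\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
The case $d=1$ is covered by part (iii), so let $m \geq 4$ and $y = m^{-1/2} \leq \frac12$. By \eqref{eq:Stirling}, it suffices to show that $\sqrt m\,P \geq \frac{1}{2\sqrt\pi} = 0.2820..$.

If $\lambda \geq 1.15\sqrt m$, then \eqref{eq:large-lambda} applies and gives
\[
\sqrt m\,P \geq \frac{0.29\cdot1.15}{1+1.15y-2y^2} \geq \frac{0.3335}{1.166} > 0.286.
\]
Now let $\lambda<1.15\sqrt m$. By Lemma \ref{lm:var}, $1-\mu^2 = \sigma^2 \leq \frac{1}{2(m-1)} \leq \frac{2}{3m}$. Thus $\mu>0.91$, $1-\mu \leq 0.35/m$ and $\lambda(1-\mu) \leq 0.41y$. Moreover,
\[
\sqrt2\,d\sigma y \leq \frac{1-2y^2}{\sqrt{1-y^2}} \leq 1-\frac32y^2-\frac58y^4 \leq \frac{133}{128}-\frac{29}{16}y^2,
\]
because the omitted Taylor coefficients are nonpositive and $y^4 \geq \frac12y^2-\frac1{16}$. Hence \eqref{eq:small-lambda} gives
\[
\sqrt m\,P \geq \frac{1-0.41y}{ey+\sqrt6\left(\frac{133}{128}-\frac{29}{16}y^2\right)}.
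\]
This is at least $\frac{1}{2\sqrt\pi}$, since the maximum of the quadratic
\[
(e+0.82\sqrt\pi)y+\sqrt6\left(\tfrac{133}{128}-\tfrac{29}{16}y^2\right)
\]
is less than $3.53$, whereas $2\sqrt\pi > 3.54$.
\end{proof}

\section{High dimensions: Proof of Theorem \ref{thm:main} (ii)}\label{sec:high}

Estimates based on log-concavity lose a constant factor, so we cannot apply them to $P$ itself. We apply them to an exact expression for $P-\kappa_d$, in which such a loss is affordable.

\subsection{A formula for the deficit}

For positive $u \neq 1$, we define
\[
M(u) = \frac{1}{\gamma(u)}\Big(\int_0^u\gamma - \1_{\{u>1\}}\Big), \qquad K(u) = \frac1k+\big(uM(u)\big)'.
\]
Differentiating, we find
\begin{equation}\label{eq:M-ode}
uM' = u+(ku-k+1)M, \qquad K = \frac1k+u+\big(2+k(u-1)\big)M.
\end{equation}

The following identity holds in every dimension. We prove it by Stein's method, in the spirit of the zero bias transformation of Goldstein and Reinert \cite{GR}. The first step, replacing a sphere with a ball, is also used (in $\R^3$) by Tang and Tkocz in \cite{TT}, who attribute its Rademacher version to Bara\'nski, Murawski, Nayar and Oleszkiewicz.

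\begin{lemma}\label{lm:deficit}
The density $g_j$ of $|W_j|^2$ is continuously differentiable on $(0,\infty)$, and
\[
\frac{P}{\kappa_d}-1 = \frac{k}{k+1}\sum_{j=1}^n a_j^4\left(\frac{g_j(1)-g_j'(1)/k}{\gamma(1)} - \E K(|W_j|^2)\right).
\]
\end{lemma}
\begin{proof}
Write $\D h = uh''+kh'$, so that the Laplacian of $h(|x|^2)$ on $\R^m$ is $4(\D h)(|x|^2)$. For a function $h$, let $[h] = h(1+)-h(1-)$. By \eqref{eq:M-ode},
\[
[M'] = [M] = -\frac{1}{\gamma(1)} = -\frac{1}{k\kappa_d}.
\]
Define $h$, up to an additive constant, by $uh' = -k\kappa_dM-\chi$. The jumps at $1$ cancel, and
\begin{equation}\label{eq:M-left}
M(u) = u\int_0^1v^{k-1}e^{ku(1-v)}\dd v, \qquad 0<u<1.
\end{equation}
Thus $h'$ is continuous, and smooth on each of $[0,1]$ and $[1,\infty)$. Let $G = \D h$. Away from $u=1$, \eqref{eq:M-ode} gives $\D M = kK$ and
\begin{equation}\label{eq:G}
G = -k\kappa_d(1+kM), \qquad \frac1kG-uh' = \chi-\kappa_d, \qquad \D G = -k^3\kappa_dK.
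\end{equation}
In particular, $[G] = [G'] = k$.

The function $H(x) = h(|x|^2)$ has a locally Lipschitz gradient, so the divergence theorem gives $\E\scal{\xi}{\nabla H(x+b\xi)} = \frac bm\E\Delta H(x+bB)$. Applying this to each summand of $\E\scal{W}{\nabla H(W)} = \sum a_j\E\scal{\xi_j}{\nabla H(W)}$, we get
\[
\E\big[|W|^2h'(|W|^2)\big] = \frac1k\sum_{j=1}^n a_j^2\,\E G(|W_j^*|^2).
\]
Together with the middle identity in \eqref{eq:G}, this yields
\begin{equation}\label{eq:first-step}
P-\kappa_d = \frac1k\sum_{j=1}^n a_j^2\Big(\E G(|W|^2)-\E G(|W_j^*|^2)\Big).
\end{equation}

Next, Green's formula on $B_2^m$ with the function $1-|y|^2$ shows that for smooth $F\colon\R^m\to\R$,
\[
\E F(x+b\xi)-\E F(x+bB) = \frac{b^2}{m(m+2)}\E\Delta F(x+bV).
\]
Hence, for every smooth function $G_0$ on $[0,\infty)$,
\begin{equation}\label{eq:smooth}
\E G_0(|W|^2)-\E G_0(|W_j^*|^2) = \frac{a_j^2}{k(k+1)}\E(\D G_0)(|W_j|^2).
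\end{equation}
Let $q = u^{1-k}g_j$. Since $\D G_0 = u^{1-k}(u^kG_0')'$, identity \eqref{eq:smooth} says that the difference of the densities of $|W|^2$ and $|W_j^*|^2$ equals $\frac{a_j^2}{k(k+1)}(u^kq')'$ as a distribution on $(0,\infty)$. That difference is integrable, so $q$ is $C^1$ there and $q'$ is locally absolutely continuous.

Write $G$ as the sum of a smooth function and a function vanishing near $0$. We apply \eqref{eq:smooth} to the former. For the latter, we integrate by parts twice on $(0,1)$ and on $(1,\infty)$, recalling that $q$ has bounded support. The result is
\[
\E G(|W|^2)-\E G(|W_j^*|^2) = \frac{a_j^2}{k(k+1)}\Big(\E(\D G)(|W_j|^2)+[G']q(1)-[G]q'(1)\Big).
\]
Here $[G']q(1)-[G]q'(1) = k^2g_j(1)-kg_j'(1)$ and $\D G = -k^2\gamma(1)K$. Substituting into \eqref{eq:first-step} and dividing by $\kappa_d = \gamma(1)/k$ proves the lemma.
\end{proof}

\subsection{Bounding the deficit}

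In the rest of this section, $o(1)$ and $O(1)$ refer to $d \to \infty$ and are uniform in all the other parameters. For $z \geq 0$, let
\[
R(z) = \int_0^\infty e^{-zt-t^2/2}\dd t, \qquad K_\infty(z) = -R'(z) = 1-zR(z).
\]
Thus $R$ is the Gaussian Mills ratio, and $K_\infty$ decreases continuously from $1$ to $0$. The standard bound $R(z) \geq \frac{z}{1+z^2}$ gives
\begin{equation}\label{eq:K-int}
\int_0^{3/2}K_\infty = \sqrt{\pi/2}-R(3/2) < \frac45.
\end{equation}

\begin{lemma}\label{lm:K}
Uniformly in $u \neq 1$, we have $K(u) \leq K_\infty\big(2\sqrt k\,|\sqrt u-1|\big)+o(1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:M-left}, $uM$ is convex on $(0,1)$. On $(1,\infty)$,
\[
-uM(u) = \int_0^\infty u\Big(1+\frac vu\Big)^{k-1}e^{-kv}\dd v
\]
is convex when $k \geq 2$. So $K$ is nondecreasing on $(0,1)$ and nonincreasing on $(1,\infty)$.

Fix $z \neq 0$ and let $u = \big(1+\frac{z}{2\sqrt k}\big)^2$. Then $\sqrt k(u-1) \to z$. By Stirling's formula and the central limit theorem, $\sqrt kM(u) \to -\mathrm{sgn}(z)R(|z|)$. Thus $K(u) \to K_\infty(|z|)$ by \eqref{eq:M-ode}, and likewise $K(1\pm) \to 1$.

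Given $\varepsilon>0$, split $[0,\infty)$ into finitely many intervals on each of which $K_\infty$ varies by at most $\varepsilon$. By monotonicity, when $|z|$ lies in one of them, $K$ is at most its value at the corresponding endpoint closer to $z=0$ (a one-sided limit if that endpoint is $0$). Convergence at these finitely many points gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Suppose first that $1-\delta \leq \frac{1}{216}$. In the notation of Lemma \ref{lm:hazard},
\[
\sigma^2 \leq \E(|W|-1)^2 \leq \E(|W|^2-1)^2 = \frac{2(1-\delta)}{m} \leq \frac{1}{108m},
\]
so $\lambda \geq 3\sqrt m$. By \eqref{eq:large-lambda}, $\sqrt m\,P \geq 0.87-o(1)$. In view of \eqref{eq:Stirling}, $P \geq 1.1\kappa_d$ for large $d$, as required.

Suppose now that $1-\delta>\frac1{216}$. It suffices to show that for large $d$, each bracket in Lemma \ref{lm:deficit} is at least $0.14$. We fix $j$ and let $\psi$ be the density of
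\[
Z = 2\sqrt k\,(|W_j|-1),
\]
which is log-concave by Lemma \ref{lm:lc}.

Let $\mu_j \leq 1$ and $\sigma_j^2$ be the mean and variance of $|W_j|$. By Lemma \ref{lm:var}, we have $\Var(Z) \leq 1+o(1)$ and $1-\mu_j \leq 1-\mu_j^2 = O(1/m)$, so $\E Z = o(1)$. By Proposition~\ref{prop:lc},
\[
\frac{2(1-\delta)}{m+4} \leq \E\big(|W_j|^2-\mu_j^2\big)^2 \leq 8\sigma_j^2+2\,\E\big(|W_j|-\mu_j\big)^4 = O(\sigma_j^2).
\]
Thus $\Var(Z)$ is bounded away from $0$, and $\|\psi\|_\infty = O(1)$. It follows that both $\p{Z>0}$ and $\p{Z<0}$ are at least $\frac1e-o(1)$. In particular, $\psi(0)>0$.

Let $\tau = \psi'(0)/\psi(0)$. By log-concavity,
\begin{equation}\label{eq:psi}
\psi(z) \leq \psi(0)e^{\tau z}, \qquad z \in \R.
\end{equation}
Integrating this over the half-line on which $\tau z<0$ (if $\tau\neq0$), and then evaluating it at $z = \E Z$, we obtain
\begin{equation}\label{eq:tau}
|\tau| \leq (e+o(1))\psi(0) = O(1), \qquad \psi(0) \geq \frac{1}{\sqrt{12}}-o(1).
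\end{equation}
Since $g_j(u) = \sqrt{k/u}\,\psi\big(2\sqrt k(\sqrt u-1)\big)$, we have $g_j(1) = \sqrt k\,\psi(0)$ and $g_j'(1) = O(k)$. As $\gamma(1) = (1+o(1))\sqrt{k/(2\pi)}$, this gives
\begin{equation}\label{eq:local}
\frac{g_j(1)-g_j'(1)/k}{\gamma(1)} = \sqrt{2\pi}\,\psi(0)+o(1).
\end{equation}

To handle the other term, let $\ell = \frac{2}{5\psi(0)}$. For large $d$, \eqref{eq:tau} gives $\ell \leq \frac32$ and $|\tau|\ell \leq 1.1$. Since $\sinh(1.1)/1.1<\frac54$, we infer from \eqref{eq:psi} that
\[
\p{|Z| \leq x} \leq \psi(0)\int_{-x}^xe^{\tau z}\dd z \leq \frac52\psi(0)x = \frac x\ell, \qquad 0 \leq x \leq \ell.
\]
So $|Z|$ stochastically dominates the uniform distribution on $[0,\ell]$. Lemma \ref{lm:K} and \eqref{eq:K-int} now yield
\[
\E K(|W_j|^2) \leq \E K_\infty(|Z|)+o(1) \leq \frac1\ell\int_0^\ell K_\infty+o(1) \leq 2\psi(0)+o(1).
\]
By \eqref{eq:tau} and \eqref{eq:local}, the bracket is at least $(\sqrt{2\pi}-2)/\sqrt{12}-o(1)$. Since $(\sqrt{2\pi}-2)/\sqrt{12} = 0.146..$, the proof is complete.
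\end{proof}

\section{Sections of the cube: Proof of Theorem \ref{thm:main} (iii)}\label{sec:cube}

Here $d=1$, the $U_j$ are uniform on $[-1,1]$, and our goal is the inequality
\begin{equation}\label{eq:goal}
f_a(1) > \frac{\kappa_1}{2} = \sqrt{\frac{3}{2\pi}}\,e^{-3/2} = 0.15418...
\end{equation}
Together with $\theta_1 \leq \kappa_1$, it proves part (iii) and Corollary \ref{cor:cube}. As in Ball's proof of his cube slicing theorem \cite{Ball}, we argue directly when there are large weights, and use the Fourier transform when there are none.

\subsection{Auxiliary bounds}

We rely on two known sharp inequalities.

\begin{proposition}[Ball \cite{Ball}; Lata\l a--Oleszkiewicz \cite{LO95}]\label{prop:known}
Let $Y = \sum c_jU_j$ with $\sum c_j^2=1$. Then the density of $Y$ is at most $\frac{1}{\sqrt2}$, and $\E|Y| \geq \sqrt{\frac{2}{3\pi}}$.
\end{proposition}

The characteristic function of $U_1$ is $\sinc t = \frac{\sin t}{t}$. Recall that $0 \leq \sinc x \leq e^{-x^2/6}$ on $[0,\pi]$. For $x \geq \pi$, both $|\sinc x|$ and $e^{-x^2/6}$ are at most
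\[
w(x) = \min\{0.22,\ 1/x\}.
\]

\begin{lemma}\label{lm:envelope}
For $x \geq \pi$ and $0<\tau \leq 1$, we have $|\sinc(\tau x)| \leq w(x)^{\tau^2}$.
\end{lemma}
\begin{proof}
If $\tau x \leq \pi$, the left hand side is at most $(e^{-x^2/6})^{\tau^2}$. Otherwise it is at most $w(\tau x)$. We have $0.22 \leq 0.22^{\tau^2}$, and $(\tau x)^{-1} \leq x^{-\tau^2}$ because $y^{-2}\log y$ decreases on $[\pi,\infty)$.
\end{proof}

We prove \eqref{eq:goal} in four cases, according to the sizes of $a_1$ and $a_1+a_2$.

\subsection{One large weight}

Let
\[
Y = \frac{1}{\sqrt{1-a_1^2}}\sum_{j \geq 2}a_jU_j, \qquad s = \sqrt{\frac{1-a_1}{1+a_1}}, \qquad \text{so that} \quad a_1 = \frac{1-s^2}{1+s^2}.
\]
Conditioning on $Y$ gives $2a_1f_a(1) = \p{s<Y<1/s}$. Since $\E e^{tY} \leq e^{t^2/6}$, we have $\p{Y \geq 1/s} \leq e^{-3/(2s^2)}$. It is thus enough to show that
\begin{equation}\label{eq:one-large}
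\p{Y>s}-0.3084\,\frac{1-s^2}{1+s^2} > e^{-3/(2s^2)}.
\end{equation}
We note that the derivative of $-0.3084\frac{1-s^2}{1+s^2}$ is $1.2336\frac{s}{(1+s^2)^2} < 0.41$.

\medskip\noindent\textbf{Case 1: $a_1 \geq \frac34$.}
Here $s \leq 1/\sqrt7$, and Ball's bound gives $\p{Y>s} \geq \frac12-\frac{s}{\sqrt2}$ (it is used similarly in \cite{KR} for nearly coordinate directions). The resulting lower bound for the left hand side of \eqref{eq:one-large} decreases in $s$ and exceeds $0.001$ at $s = 1/\sqrt7$. The right hand side is at most $e^{-10.5}<0.001$.

\medskip\noindent\textbf{Case 2: $\frac47 \leq a_1 \leq \frac34$ and $a_1+a_2 \leq 1$.}
Now $N = s^{-2} \geq \frac{11}{3}$, and all the coefficients of $Y$ are at most $s$. Let $\phi_Y$ be the characteristic function of $Y$, and let $\overline\Phi$ be the standard Gaussian tail function. By Fourier inversion,
\[
\p{Y>s}-\overline\Phi(\sqrt3s) = \frac1\pi\int_0^\infty\big(e^{-t^2/6}-\phi_Y(t)\big)\frac{\sin(st)}{t}\dd t.
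\]
The integrand is nonnegative for $t \leq \pi/s$. For $t \geq \pi/s$, both $e^{-t^2/6}$ and $|\phi_Y(t)|$ are at most $w(st)^N$, by Lemma \ref{lm:envelope}. The right hand side is therefore at least
\[
-\frac2\pi\int_\pi^\infty w(x)^N\frac{\dd x}{x} = -\frac2\pi\,0.22^N\Big(\log\frac{1}{0.22\pi}+\frac1N\Big) > -0.0016.
\]
For $s^2 \leq \frac3{11}$, the derivative of $\overline\Phi(\sqrt3s)$ is less than $-0.45$, so $\overline\Phi(\sqrt3s)-0.3084\frac{1-s^2}{1+s^2}$ is decreasing there. Thus the left hand side of \eqref{eq:one-large} is at least
\[
\overline\Phi\big(3/\sqrt{11}\big)-0.3084\cdot\tfrac47-0.0016 > 0.1828-0.1763-0.0016 = 0.0049.
\]
The right hand side is at most $e^{-5.5}<0.0041$.

\subsection{Two large weights}\mbox{}

\medskip\noindent\textbf{Case 3: $a_1 \leq \frac34$ and $a_1+a_2 \geq 1$.}
Let
\[
x = a_1+a_2, \qquad y = a_1-a_2, \qquad z = y^2, \qquad c = \Big(\sum_{j \geq 3}a_j^2\Big)^{1/2} = \sqrt{1-\frac{x^2+z}{2}}.
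\]
Then $0 \leq z \leq \frac14$ and $1 \leq x \leq \sqrt{2-z}$. Put $Z = \sum_{j \geq 3}a_jU_j$ and $J(v) = \E(Z-v)_+$. Convolving the trapezoidal density of $a_1U_1+a_2U_2$ with the law of $Z$ gives
\begin{equation}\label{eq:trapezoid}
(x^2-z)f_a(1) = J(1-x)-J(1-y)-J(1+y)+J(1+x).
\end{equation}
By Archimedes' theorem, $Z$ has the same distribution as $\rho U$, where $\rho = |\sum_{j \geq 3}a_j\xi_j|$ and $U$ is uniform on $[-1,1]$ and independent of $\rho$. We have $\E\rho^4 \leq \frac53c^4$ and, by Proposition \ref{prop:known}, $\E\rho = 2\E|Z| \geq 0.921c$. For every $\beta \in [0,1]$,
\[
J(1-x) \geq \E\big[(\rho U+x-1)\1_{\{U>1-2\beta\}}\big] \geq \beta(x-1)+0.921\beta(1-\beta)c.
\]
Since $\max_{r \geq 1}\frac{(r-1)^2}{4r^5} = \frac{27}{3125}$, for $v>0$ we also have
\[
J(v) = \E\Big[\frac{(\rho-v)^2}{4\rho}\1_{\{\rho>v\}}\Big] \leq \frac{27}{3125}\frac{\E\rho^4}{v^3} \leq 0.0144\frac{c^4}{v^3}.
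\]
Moreover, $(1-y)^{-3}+(1+y)^{-3} = \frac{2(1+3z)}{(1-z)^3}$, and $c^2 \leq (1-\frac{x^2}{2})(1-z)$ because $x \geq 1$. Dropping the last term in \eqref{eq:trapezoid}, we conclude that $(x^2-z)(f_a(1)-0.1542)$ is at least
\begin{align*}
\Psi_\beta(x,z) = \beta(x-1)&+0.921\beta(1-\beta)\sqrt{1-\frac{x^2+z}{2}}\\
&-0.0288\Big(1-\frac{x^2}{2}\Big)^2\frac{1+3z}{1-z}-0.1542(x^2-z).
\end{align*}
On our domain, each term of $\Psi_\beta$ is concave in $x$ for fixed $z$, and concave in $z$ for fixed $x$. Direct evaluation gives the following lower bounds.
\[
\begin{array}{c|cccc}
(x,z) & (1,0) & (1,\frac14) & (\frac87,0) & (\frac87,\frac14)\\[2pt] \hline
\Psi_{1/2} & 0.001 & 0.008 & 0.002 & 0.008\\
\Psi_{3/4} & & & 0.003 & 0.017
\end{array}
\]
Hence $\Psi_{1/2}>0$ for $1 \leq x \leq \frac87$, and $\Psi_{3/4}>0$ for $x = \frac87$. At the other endpoint $x = \sqrt{2-z}$, which lies in $[1.32,\sqrt2]$, we have
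\begin{align*}
\Psi_{3/4} &= (x-1)\Big(\frac34-0.3084(x+1)\Big)-0.0072z^2\,\frac{1+3z}{1-z}\\
&\geq 0.32\cdot0.0054-0.0011>0.
\end{align*}
By concavity, $\Psi_{3/4}>0$ for $\frac87 \leq x \leq \sqrt{2-z}$. This proves \eqref{eq:goal} in Case 3.

\subsection{Small weights}\mbox{}

\medskip\noindent\textbf{Case 4: $a_1 \leq \frac47$ and $a_1+a_2 \leq 1$.}
In this case $a_2 \leq \frac12$ and $\delta \leq \frac14$. The latter is clear when $a_1 \leq \frac12$. Otherwise
\[
\delta \leq a_1^4+(1-a_1^2)(1-a_1)^2 = 1-2a_1+2a_1^3,
\]
and this convex function is at most $\frac14$ at $a_1=\frac12$ and at $a_1=\frac47$.

Let $\phi(t) = \prod_j\sinc(a_jt)$, so that $\pi f_a(1) = \int_0^\infty\phi(t)\cos t\,\dd t$. Put $t_1 = \pi/a_1$ and note that $t_1>\frac{3\pi}{2}$. Inequality \eqref{eq:goal} follows from the next two claims.

\medskip\noindent\textbf{Claim 1.} $\displaystyle\int_0^{t_1}\phi(t)\cos t\,\dd t \geq \frac{\pi\kappa_1}{2}+0.101\delta$.

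\medskip\noindent\textbf{Claim 2.} $\displaystyle\int_{t_1}^\infty|\phi(t)\cos t|\,\dd t \leq 0.099\delta$.

\begin{proof}[Proof of Claim 1]
Let $\eta = \eta(t) = \delta t^4/180$, and define $r(t)$ by
\[
\phi(t)\1_{\{t \leq t_1\}} = e^{-t^2/6}\big(1-\eta+r(t)\big).
\]
We first show that
\begin{equation}\label{eq:r}
|r| \leq \eta \ \text{ on } [0,\infty), \qquad r \leq \frac{\eta^3}{3} \ \text{ on } \big[0,\tfrac{3\pi}{2}\big].
\end{equation}
For $t \leq t_1$, Euler's product formula gives
\[
e^{t^2/6}\phi(t) = \prod_{j \leq n,\ l \geq 1}(1-y_{jl})e^{y_{jl}}, \qquad y_{jl} = \Big(\frac{a_jt}{\pi l}\Big)^2 \in [0,1].
\]
We have $1-y^2 \leq (1-y)e^y \leq e^{-y^2/2-y^3/3}$ on $[0,1]$. Also $\sum y_{jl}^2 = 2\eta$, and $\sum y_{jl}^3 = \frac{t^6}{945}\sum a_j^6 \geq \frac{\delta^2t^6}{945}$ by the Cauchy--Schwarz inequality. Therefore,
\[
1-2\eta \leq e^{t^2/6}\phi(t) \leq \exp\Big(-\eta-\frac{\delta^2t^6}{2835}\Big) \leq 1,
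\]
which gives $|r| \leq \eta$ on $[0,t_1]$. For $t>t_1$, we have $r = \eta-1$ and $\eta \geq \frac{\pi^4}{180}>\frac12$, so again $|r| \leq \eta$. For $t \leq \frac{3\pi}{2}$, we have $\frac{\delta^2t^6}{2835} = \frac{80}{7t^2}\eta^2 \geq \frac12\eta^2$. The second part of \eqref{eq:r} now follows from
\[
e^{-\eta-\eta^2/2} \leq 1-\eta+\frac{\eta^3}{3}.
\]
Indeed, the right side minus the left side vanishes at $\eta=0$, and its derivative in $\eta$ is $(1+\eta)\big(e^{-\eta-\eta^2/2}-1+\eta\big) \geq 0$.

The main terms are Gaussian integrals,
\[
\int_0^\infty e^{-t^2/6}\cos t\,\dd t = \frac{\pi\kappa_1}{2}, \qquad -\int_0^\infty t^4e^{-t^2/6}\cos t\,\dd t = 27\pi\kappa_1>26.15.
\]
By \eqref{eq:r}, $\int_0^\infty e^{-t^2/6}r(t)\cos t\,\dd t \geq -\frac{\delta}{180}(I_1+I_2+I_3)$, with the three terms defined and bounded as follows. First,
\[
I_1 = \int_0^{\pi/2}t^4\cos t\,\dd t = \frac{\pi^4}{16}-3\pi^2+24<0.48.
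\]
Next, using $t^4e^{-t^2/6} \leq 144e^{-2}$ and $\eta \leq t^4/720$,
\[
I_2 = \int_{\pi/2}^{3\pi/2}t^4e^{-t^2/6}\,\frac{\eta^2}{3}|\cos t|\,\dd t \leq \frac{144e^{-2}}{3\cdot720^2}\int_0^{3\pi/2}t^8\Big(\frac{3\pi}{2}-t\Big)\dd t<0.76.
\]
Finally, the tangent to the concave function $\log(t^4e^{-t^2/6})$ at $t=6$ gives the bound $t^4e^{-t^2/6} \leq 6^4e^{2-4t/3}$, so
\[
I_3 = \int_{3\pi/2}^\infty t^4e^{-t^2/6}|\cos t|\,\dd t \leq 6^4e^{2-2\pi}\cdot\frac{9}{25}\coth\frac{2\pi}{3}<6.64.
\]
It remains to note that $(26.15-0.48-0.76-6.64)/180>0.101$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Let $t_2 = \pi/a_2$. On $[t_1,t_2]$, we have $|\sinc(a_1t)| \leq (t-t_1)/t_1$, and the product of the other factors is at most $e^{-(1-a_1^2)t^2/6}$. Using $t^2 \geq t_1^2+2t_1(t-t_1)$, we get
\[
\int_{t_1}^{t_2}|\phi| \leq a_1^4\cdot\frac{9\exp\big(-\frac{\pi^2}{6}(a_1^{-2}-1)\big)}{\pi^3a_1(1-a_1^2)^2} \leq 0.038a_1^4,
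\]
since the fraction increases with $a_1$ and equals $0.0376..$ at $a_1 = \frac47$.

Let $N = 2/a_2 \geq 4$. As $a_1 \leq 1-a_2$, we have $1+(1-a_1^2)/a_2^2 \geq N$. For $t \geq t_2$, we use $|\sinc(a_1t)| \leq w(a_2t)$ and apply Lemma \ref{lm:envelope} to the other factors, which gives $|\phi(t)| \leq w(a_2t)^N$. This majorant is nonincreasing, and the integral of $|\cos t|-\frac2\pi$ over any interval is less than $\frac12$. By the second mean value theorem,
\begin{align*}
\int_{t_2}^\infty|\phi(t)\cos t|\,\dd t &\leq \frac2\pi\int_{t_2}^\infty w(a_2t)^N\dd t+\frac12\,0.22^N\\
&= 0.22^N\left(\frac N\pi\Big(\frac{1}{0.22}-\pi+\frac{1}{0.22(N-1)}\Big)+\frac12\right)\\
&\leq a_2^4\cdot(N/2)^4(0.93N+0.5)\,0.22^N \leq 0.16a_2^4.
\end{align*}
In the last step, the function of $N$ decreases on $[4,\infty)$ and equals $0.158..$ at $N=4$. Since $a_2 \leq a_1$, we have $0.038a_1^4+0.16a_2^4 \leq 0.099(a_1^4+a_2^4) \leq 0.099\delta$.
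\end{proof}

\section{R\'enyi entropy: Proofs of Theorem \ref{thm:Renyi} and Corollary \ref{cor:conc}}\label{sec:Renyi}

For the upper bound, we follow the argument of \cite{MTW}, with Theorem \ref{thm:main} in place of \eqref{eq:MTW}. Its other ingredient is the R\'enyi entropy power inequality.

\begin{theorem}[Bobkov--Chistyakov, \cite{BCh-Renyi}]\label{thm:REPI}
For $1<p \leq \infty$ and independent random vectors $Y_1, \dots, Y_n$ in $\R^d$ with densities, $\sum_jN_p(Y_j) \leq A_pN_p\big(\sum_jY_j\big)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Renyi}]
Let $S = \sum X_j$. The density of $\sum\lambda_jU_j$ is everywhere at least $\theta_d$ times that of $U_0$, and this persists after convolving with the law of $S$. Comparing $L_p$ norms and using Theorem \ref{thm:REPI},
\[
\sum_{j=1}^nN_p(X_j+\lambda_jU_j) \leq A_pN_p\Big(S+\sum_{j=1}^n\lambda_jU_j\Big) \leq A_p\,\theta_d^{-2p'/d}N_p(S+U_0).
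\]
By Theorem \ref{thm:main} (i) and \eqref{eq:Stirling}, $\theta_d^{-2} \leq 16(d+2)$, which proves the upper bound.

For the lower bound, fix $t>0$, take $\lambda_j = n^{-1/2}$, and let $X_j$ be uniform on $tn^{-1/2}B_2^d$. The left hand side of \eqref{eq:Renyi} is at least $\sum N_p(X_j) = t^2\omega_d^{2/d}$. Let $Z$ be a centred Gaussian vector with covariance $\frac{1}{d+2}I$, independent of $U_0$. As $n \to \infty$, the density of $S+U_0$ converges pointwise to that of $tZ+U_0$. Since $L_p$ norms are lower semicontinuous under pointwise convergence,
\[
\omega_d^{2/d} \leq C_{p,d}\,t^{-2}N_p(tZ+U_0) = C_{p,d}\,N_p(Z+U_0/t).
\]
We let $t \to \infty$ and use $N_p(Z) = \frac{2\pi e}{(d+2)A_p}$ to obtain
\[
C_{p,d} \geq \frac{(d+2)\omega_d^{2/d}}{2\pi e}A_p = (e\kappa_d)^{2/d}A_p \geq (d+2)^{-1/d}A_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
After rescaling, $\lambda=1$. If $\sum\lambda_j^2<1$, we append $X_{n+1}=0$ with $\lambda_{n+1}^2 = 1-\sum_{j \leq n}\lambda_j^2$, which only strengthens the assertion. As observed in \cite{MTW}, $N_\infty(X+rU) = \omega_d^{2/d}r^2Q_X(r)^{-2/d}$ for $U$ uniform on $B_2^d$ and independent of $X$. Thus \eqref{eq:Renyi} with $p=\infty$ is the desired inequality with the constant $C_{\infty,d}^{d/2} \leq 4\sqrt{d+2}\,e^{d/2}$.
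\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} Ball, K., Cube slicing in $\R^n$. Proc. Amer. Math. Soc. 97 (1986), 465--473.

\bibitem{BCh} Bobkov, S. G., Chistyakov, G. P., On concentration functions of random variables. J. Theoret. Probab. 28 (2015), 976--988.

\bibitem{BCh-Renyi} Bobkov, S. G., Chistyakov, G. P., Entropy power inequality for the R\'enyi entropy. IEEE Trans. Inform. Theory 61 (2015), 708--714.

\bibitem{BGVV} Brazitikos, S., Giannopoulos, A., Valettas, P., Vritsiou, B.-H., Geometry of isotropic convex bodies. Mathematical Surveys and Monographs 196, Amer. Math. Soc., 2014.

\bibitem{Fra} Fradelizi, M., Hyperplane sections of convex bodies in isotropic position. Beitr\"age Algebra Geom. 40 (1999), 163--183.

\bibitem{GR} Goldstein, L., Reinert, G., Stein's method and the zero bias transformation with application to simple random sampling. Ann. Appl. Probab. 7 (1997), 935--952.

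\bibitem{JMN} Jakimiuk, J., Murawski, D., Nayar, P., Lower bounds on non-central sections of isotropic convex bodies. Preprint (2026), arXiv:2606.26318.

\bibitem{KR} K\"onig, H., Rudelson, M., On the volume of non-central sections of a cube. Adv. Math. 360 (2020), 106929.

\bibitem{LO94} Lata\l a, R., Oleszkiewicz, K., On the best constant in the Khinchin--Kahane inequality. Studia Math. 109 (1994), 101--104.

\bibitem{LO95} Lata\l a, R., Oleszkiewicz, K., A note on sums of independent uniformly distributed random variables. Colloq. Math. 68 (1995), 197--206.

\bibitem{MTW} Melbourne, J., Tkocz, T., Wyczesany, K., A R\'enyi entropy interpretation of anti-concentration and noncentral sections of convex bodies. Commun. Contemp. Math. 28 (2026), Paper No. 2550033; arXiv:2406.04200.

\bibitem{Pre} Pr\'ekopa, A., On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) 34 (1973), 335--343.

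\bibitem{TT} Tang, C., Tkocz, T., Szarek and Ball made simple. Preprint (2026), arXiv:2610.28384.

\end{thebibliography}

\end{document}
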